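\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Univ}{\mathsf{U}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\tot}{\mathsf{tot}}
\newcommand{\Disc}{\mathsf{Disc}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\unfold}{\mathsf{unfold}}
\newcommand{\later}{{\triangleright}}
\newcommand{\lat}[1]{\later(#1 : \mathbb{T}).\,}
\newcommand{\nuFg}{\nu F^{\mathsf{g}}}
\newcommand{\TCTT}{\textbf{TCTT}}

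\title{A direct proof that guarded bisimilarity is path equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarded recursive types describe infinite behaviour in type theory, and
their elements are naturally compared by bisimilarity. M{\o}gelberg and
Veltri showed that in Ticked Cubical Type Theory, for every functor,
bisimilarity on the final guarded coalgebra is equivalent to the path
type. Their proof computes with paths in the universe. It rests on
univalence and on a separate result, that relation lifting preserves
identity relations.

This paper gives a shorter proof of the equivalence which uses neither.
We show by guarded recursion that every proof of bisimilarity equals a
proof by reflexivity, once its endpoints are allowed to move. The
inductive step comes down to a two-step equation between elements. Like
the original, the argument covers every coalgebra whose structure map is
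an embedding, and makes no assumption on truncation levels. Univalence
is needed only to restate the final equivalence as a path between types.
\end{abstract}

\section{Introduction}

Streams, processes and other infinite objects are regarded as the same
when they are bisimilar. In a proof assistant, on the other hand, it is
the built-in equality that allows one object to be replaced by another.
One would therefore like the two notions to agree. Since proofs of
equality carry information in homotopy type theory, the agreement should
be an equivalence of types, which is more than an implication in each
direction.

\citet{MV19} proved such a result for guarded recursive types, in which
recursion passes through the delay modality $\later$ of \citet{Nakano}.
They work in Ticked Cubical Type Theory (\TCTT), and associate a
proof-relevant bisimilarity relation $\sim_f$ to every functor $F$ and
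every coalgebra $f : X \to F(\later X)$. Their main theorem identifies
$\sim_f$ with path equality when $f$ is the final coalgebra, and more
generally whenever $f$ is an embedding.

In this paper we give a simpler proof of that theorem, in the same
generality. A proof of $x \sim_f y$ consists of a \emph{witness} $t$
together with two paths, which say that the projections $F\pi_0\,t$ and
$F\pi_1\,t$ of the witness are $f\,x$ and $f\,y$. As long as $x$ and $y$
are fixed, these paths are real data and must be tracked. We let $x$ and
$y$ vary instead. An endpoint together with its path is then a point in
a fibre of $f$, and the fibres of an embedding are propositions. So only
the witness is left.

It therefore suffices to compare witnesses. The hypothesis of a guarded
recursion supplies a map $d$, given by reflexivity one step later, such
that $d \circ \pi_0$ is the identity. Reflexivity at $x$ is witnessed by
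$Fd\,(f\,x)$, and any witness $t$ of $x \sim_f y$ satisfies
\[
  Fd\,(f\,x) \;\equiv\; Fd\,(F\pi_0\,t) \;\equiv\; t,
\]
where $\equiv$ denotes path equality. Thus every proof of bisimilarity
contracts to reflexivity, and this property characterises path types.

\subsection{Related work}

The closest work is Section~6 of \citet{MV19}. The statement, the
definitions and the plan of arguing by guarded recursion all come from
there, and theirs is the only earlier proof for arbitrary functors that
we know of. Section~\ref{sec:comparison} compares the two arguments.
The case of guarded streams is due to \citet{GCTT}. \citet{KMV22} use
the results of M{\o}gelberg and Veltri to identify path equality with
bisimilarity for a coinductive type of labelled transition systems.

Reasoning about a bisimulation through its graph and the two projections
is standard in universal coalgebra \citep{Rutten}. \citet{ACS15} argue
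in this way to show that bisimilarity implies equality for M-types.
\citet{GSV26} treat proof-relevant bisimulations as spans, and describe
the identity types of M-types as indexed M-types. These characterisations
of equality concern polynomial functors and do not involve guarded
recursion.

The criterion by which we recognise path types (Lemma~\ref{lem:disc})
is not new. It is a form of the characterisation of identity systems
\citep[Section~5.8]{hott}, which \citet{Rijke} calls the fundamental
theorem of identity types. \citet{SvBB21} and \citet{Sterling} develop
it into a method for computing identity types, by showing that
constructions on reflexive graphs preserve the criterion. Our
contribution is the observation that, when the criterion is written as
an equation in the graph of the relation, its preservation by one
unfolding of guarded bisimilarity follows directly from the functor laws.

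\subsection{Overview}

Section~\ref{sec:ctt} fixes notation for cubical type theory and proves
two standard lemmas, and Section~\ref{sec:tctt} lists the rules for
guarded recursion that we use. Section~\ref{sec:coalg} defines guarded
bisimilarity and proves the theorem. Section~\ref{sec:comparison}
explains what has been removed from the original proof, and
Section~\ref{sec:conclusion} concludes.

\section{Cubical type theory}
\label{sec:ctt}

We use the cubical type theory of \citet{CCHM}, with a universe $\Univ$
and with $\eta$ rules for $\Pi$ and $\Sigma$ types. Judgemental equality
is written $a = b$. The type of paths from $a$ to $b$ in $A$ is written
$\Path_A\,a\,b$ or $a \equiv b$. If a term $t$ depends on an interval
name $i$, then $\lambda i.\,t$ is a path between the values of $t$ at
$0$ and at $1$. Paths can be reversed, composed and transported along,
they are preserved by functions, and they satisfy function
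extensionality.

A type is a \emph{proposition} if any two of its elements are path
equal, and \emph{contractible} if it is moreover inhabited. A map is an
\emph{equivalence} if its fibres are contractible, and for this it
suffices that it has a two-sided inverse up to paths. A map $f$ is an
\emph{embedding} if its action $(x \equiv y) \to (f\,x \equiv f\,y)$ is
an equivalence for all $x$ and $y$. Every equivalence is an embedding.
Besides these basic properties we use the following facts from
\citet{hott}, in which $P$ and $Q$ are families over a type $A$. None of
them depends on univalence.
\begin{enumerate}[label=(H\arabic*),itemsep=1pt]
\item\label{H:sing} For each $a : A$, the type
  $\Sigma b : A.\,a \equiv b$ is contractible (Lemma~3.11.8).
\item\label{H:total} A family of maps $P\,a \to Q\,a$ consists of
  equivalences if and only if the induced map
  $(\Sigma a : A.\,P\,a) \to (\Sigma a : A.\,Q\,a)$ is an equivalence
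  (Theorem~4.7.7).
\item\label{H:fib} The fibre over $a$ of the projection
  $(\Sigma a' : A.\,P\,a') \to A$ is equivalent to $P\,a$ (Lemma~4.8.1).
\item\label{H:sub} If each $P\,a$ is a proposition, then elements of
  $\Sigma a : A.\,P\,a$ with path equal first components are path equal
  (Lemma~3.5.1).
\end{enumerate}

\subsection{Embeddings and discrete relations}

The next two lemmas are well known, and involve neither functors nor
guarded recursion.

\begin{lemma}\label{lem:emb}
If $f : X \to B$ is an embedding, then $\Sigma x : X.\,b \equiv f\,x$ is
a proposition for every $b : B$.
\end{lemma}

\begin{proof}
We may assume that the type has an element $(x,p)$. Transport along $p$
makes it equivalent to $\Sigma y : X.\,f\,x \equiv f\,y$. By
\ref{H:total} this is equivalent to $\Sigma y : X.\,x \equiv y$, which is
contractible by \ref{H:sing}.
\end{proof}

The \emph{graph} of a relation $R : A \to A \to \Univ$ is the type
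$\tot\,R = \Sigma a : A.\,\Sigma b : A.\,R\,a\,b$. Its three projections
are written $\pi_0$, $\pi_1$ and $\pi_2$.

\begin{definition}
A relation $R$ on $A$ is \emph{discrete} if it is reflexive and every
point of its graph is path equal to reflexivity at its first endpoint.
That is, we are given an element of
\[
  \Disc\,R \;=\; \Sigma \rho : (\Pi a : A.\,R\,a\,a).\;
  \Pi a\,b : A.\;\Pi r : R\,a\,b.\;\;
  \Path_{\tot\,R}\,(a,a,\rho\,a)\,(a,b,r).
\]
\end{definition}

\begin{lemma}\label{lem:disc}
If $R$ is discrete, then for all $a,b : A$ the map
$(a \equiv b) \to R\,a\,b$ given by transporting $\rho\,a$ is an
equivalence.
\end{lemma}

\begin{proof}
The projection $\pi_0 : \tot\,R \to A$ has the two-sided inverse
$\lambda a.\,(a,a,\rho\,a)$. By \ref{H:fib}, each
$\Sigma b : A.\,R\,a\,b$ is therefore contractible, and by \ref{H:sing}
so is $\Sigma b : A.\,a \equiv b$. Any map between contractible types is
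an equivalence, so \ref{H:total} applies.
\end{proof}

\section{Ticks and guarded recursion}
\label{sec:tctt}

In \TCTT\ \citep[Section~3]{MV19}, contexts may also contain
\emph{ticks} $\alpha : \mathbb{T}$, a device introduced by
\citet{clott} to mark the passing of one time step. If $t : A$ under the
assumption of a tick $\alpha$, then $\lambda\alpha.\,t$ has type
$\lat\alpha A$. Conversely, a term $u : \lat\alpha A$ which is typed in
the part of the context preceding $\alpha$ can be applied to that tick,
giving $u[\alpha] : A$. These operations satisfy
\[
  (\lambda\alpha.\,t)[\alpha] = t
  \qquad\qquad
  \lambda\alpha.\,u[\alpha] = u,
\]
and the universe is closed under the new type former. When $A$ does not
mention $\alpha$, the type is abbreviated to $\later A$, and we put
$\nxt\,a = \lambda\alpha.\,a : \later A$.

Every function $\varphi : \later A \to A$ has a fixed point
$\fix\,\varphi : A$, which comes with a path
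\begin{equation}\label{eq:fix}
  \fix\,\varphi \;\equiv\; \varphi\,(\nxt\,(\fix\,\varphi)).
\end{equation}
In particular, one may assume $\later A$ when constructing an element of
$A$. This is what is meant by a proof by \emph{guarded recursion}.

\section{Guarded coalgebras}
\label{sec:coalg}

A \emph{functor} is a map $F : \Univ \to \Univ$ with an action sending
$g : A \to B$ to $Fg : FA \to FB$, and with paths $F\,\id \equiv \id$ and
$Fh \circ Fg \equiv F(h \circ g)$. No coherence between these paths is
assumed. A \emph{guarded coalgebra} for $F$ is a type $X : \Univ$ with a
map $f : X \to F(\later X)$. The principal example is the final guarded
coalgebra
\[
  \nuFg \;=\; \fix\,\bigl(\lambda Y.\,F(\lat\alpha Y[\alpha])\bigr),
\]
whose structure map $\unfold : \nuFg \to F(\later\nuFg)$ is transport
along \eqref{eq:fix}, and hence an equivalence. We will not need its
universal property.

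\subsection{Guarded bisimilarity}

Fix a functor $F$ and a guarded coalgebra $f : X \to F(\later X)$. The
following definitions are those of \citet[Section~6]{MV19}, who adapt
the relation lifting of \citet{HJ98}. For a delayed relation
$R : \later(X \to X \to \Univ)$, define a relation $R^{\later}$ on
$\later X$ and a relation $\Phi R$ on $X$ by
\begin{align*}
  R^{\later}\,u\,v &= \lat\alpha R[\alpha]\,(u[\alpha])\,(v[\alpha]), \\
  \Phi R\,x\,y &= \Sigma t : F(\tot\,R^{\later}).\;
     (F\pi_0\,t \equiv f\,x) \times (F\pi_1\,t \equiv f\,y).
\end{align*}
Thus $\Phi R\,x\,y$ is the lifting $\overline{F}R^{\later}$ evaluated at
$f\,x$ and $f\,y$. We call $t$ the \emph{witness} of an element
$(t,p,q)$ of this type. \emph{Guarded bisimilarity} is the relation
${\sim_f} = \fix\,\Phi$.

The next example shows why we work in the graph of a relation, and not
at fixed endpoints.

\begin{example}
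Let $F$ be the constant functor at a type $B$, let $X = B$ and let
$f = \id$. Then $x \sim_f y$ is the type
$\Sigma t : B.\,(t \equiv x) \times (t \equiv y)$. Suppose that
$\ell : x \equiv x$ is a nontrivial loop. The elements $(x,\refl,\refl)$
and $(x,\refl,\ell)$ of $x \sim_f x$ have the same witness. They are
nevertheless distinct, because composing the reverse of the first path
with the second gives $\refl$ for one and $\ell$ for the other. As
points of $\tot\,(\sim_f)$, however, they are path equal, since there
the second endpoint is free to travel around $\ell$.
\end{example}

\subsection{Bisimilarity as path equality}

All the work is in the following proposition.

\begin{proposition}\label{prop:step}
Suppose that $f$ is an embedding, and let $R : X \to X \to \Univ$. If
$\later(\Disc\,R)$ is inhabited, then the relation $L = \Phi(\nxt\,R)$ is
discrete.
\end{proposition}

\begin{proof}
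Let $h : \later(\Disc\,R)$, and under a tick $\alpha$ write
$(\rho_\alpha,\kappa_\alpha)$ for $h[\alpha]$. The witnesses for $L$ lie
in $FE$, where
\[
  E \;=\; \tot\,\bigl((\nxt\,R)^{\later}\bigr)
    \;=\; \Sigma u : \later X.\,\Sigma v : \later X.\,
          \lat\alpha R\,(u[\alpha])\,(v[\alpha]).
\]
Define $d : \later X \to E$ by
$d\,u = (u,\,u,\,\lambda\alpha.\,\rho_\alpha\,(u[\alpha]))$. Then
$\pi_0 \circ d = \pi_1 \circ d = \id$. Also $d \circ \pi_0 \equiv \id$:
given $(u,v,s) : E$, abbreviate
$\kappa_\alpha\,(u[\alpha])\,(v[\alpha])\,(s[\alpha])$ to $k_\alpha$.
By the $\eta$ rule for ticks,
\[
  \lambda i.\,\bigl(\lambda\alpha.\,\pi_0(k_\alpha\,i),\;
                    \lambda\alpha.\,\pi_1(k_\alpha\,i),\;
                    \lambda\alpha.\,\pi_2(k_\alpha\,i)\bigr)
\]
is a path from $d\,u$ to $(u,v,s)$. The functor laws now give
\begin{equation}\label{eq:three}
  F\pi_0 \circ Fd \equiv \id, \qquad
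  F\pi_1 \circ Fd \equiv \id, \qquad
  Fd \circ F\pi_0 \equiv \id.
\end{equation}
The first two of these, evaluated at $f\,x$, provide an element
$\rho\,x : L\,x\,x$ with witness $Fd\,(f\,x)$.

It remains to join $(x,x,\rho\,x)$ to an arbitrary point $(x,y,(t,p,q))$
of $\tot\,L$. Reordering components gives an equivalence
\[
  \tot\,L \;\simeq\; \Sigma t' : FE.\;
    (\Sigma x' : X.\,F\pi_0\,t' \equiv f\,x') \times
    (\Sigma y' : X.\,F\pi_1\,t' \equiv f\,y'),
\]
and both factors are propositions by Lemma~\ref{lem:emb}. So by
\ref{H:sub} it suffices to join the two witnesses. The reverse of $p$
and the third path of \eqref{eq:three} do this:
\[
  Fd\,(f\,x) \;\equiv\; Fd\,(F\pi_0\,t) \;\equiv\; t. \qedhere
\]
\end{proof}

We can now derive Proposition~6.3 and Corollary~6.4 of \citet{MV19}.

\begin{theorem}\label{thm:main}
Let $F$ be a functor and $f : X \to F(\later X)$ an embedding. Then
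$x \sim_f y$ is equivalent to $x \equiv y$ for all $x,y : X$.
Consequently there is a path from $\sim_f$ to $\Path_X$ in
$X \to X \to \Univ$.
\end{theorem}

\begin{proof}
Assume $\later(\Disc\,(\sim_f))$. Then $\Phi(\nxt\,(\sim_f))$ is discrete
by Proposition~\ref{prop:step}, and so is $\sim_f$ by transport along
\eqref{eq:fix}. By guarded recursion $\sim_f$ is therefore discrete, and
Lemma~\ref{lem:disc} gives the equivalence. Univalence and function
extensionality turn it into a path of relations.
\end{proof}

\begin{corollary}\label{cor:main}
For every functor $F$ and all $x,y : \nuFg$, the type
$x \sim_{\unfold} y$ is equivalent, and hence path equal, to
$\Path_{\nuFg}\,x\,y$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} to the equivalence $\unfold$.
\end{proof}

\section{Comparison with the original proof}
\label{sec:comparison}

Both proofs go by guarded recursion, but on different statements.
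\citet{MV19} take as their hypothesis a delayed path between the
relations $\sim_f$ and $\Path_X$, and rewrite the type $x \sim_f y$ into
$x \equiv y$ in five steps. The first two unfold the fixed point and
apply the hypothesis. The third uses the extensionality principle for
$\later$, which is an equivalence between paths in a delayed type and
delayed paths. The fourth is their Proposition~6.1, which says that
$\overline{F}(\Path_A)$ is path equal to $\Path_{FA}$. The fifth uses
that $f$ is an embedding.

Proposition~6.1 has three steps of its own. It replaces $F\pi_1$ by
$F\pi_0$ along a homotopy, changes variables in a $\Sigma$ type along the
equivalence $F\pi_0$, and shows that composing the two remaining paths
is an equivalence. In all there are seven identifications of types, and
five of them, as written, come from equivalences by univalence.
Univalence is part of the induction, because it is as paths that
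relations are substituted under $\overline{F}$ and $(-)^{\later}$. To
run the same argument with equivalences, one would need further lemmas
saying that these two operations respect them.

Proposition~\ref{prop:step} replaces both this chain and
Proposition~6.1. Its hypothesis yields equations between functions, and
a functor preserves these by definition. The only equivalence built in
its proof is a reordering of components, and no path in a witness is
ever composed with another or compared with one. The map $d$ is the
counterpart of the map $a \mapsto (a,a,\refl)$ used in the proof of
Proposition~6.1, with reflexivity of bisimilarity taking the place of
$\refl$. This is why the relation need not be converted into path
equality at each unfolding. The conversion is made once, by
Lemma~\ref{lem:disc}, after the recursion is complete.

\section{Conclusion and future work}
\label{sec:conclusion}

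The equivalence of guarded bisimilarity and path equality follows from
two observations. A point of the graph of bisimilarity is determined by
its witness, and by guarded recursion and the functor laws that witness
is the one for reflexivity. The argument applies to all functors and all
embeddings, and it exhibits the equivalence as transport of a
reflexivity proof.

We have treated the general theorem only. Relating it to the concrete
notion of bisimulation for labelled transition systems
\citep[Section~7]{MV19} is a separate matter, which depends on the finite
powerset functor. The proof has not been machine checked, and formalising
it in Guarded Cubical Agda \citep{VV20} would be a natural next step.
Since the equivalence is obtained without univalence, it would also be
interesting to carry the argument over to guarded type theories in which
univalence is unavailable.

\begin{thebibliography}{99}

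\bibitem[Ahrens et~al.(2015)]{ACS15}
B.~Ahrens, P.~Capriotti and R.~Spadotti.
Non-wellfounded trees in homotopy type theory.
In \emph{TLCA 2015}, LIPIcs 38, 17--30. arXiv:1504.02949.

\bibitem[Bahr et~al.(2017)]{clott}
P.~Bahr, H.~B. Grathwohl and R.~E. M{\o}gelberg.
The clocks are ticking: No more delays!
In \emph{LICS 2017}, 1--12.

\bibitem[Birkedal et~al.(2016)]{GCTT}
L.~Birkedal, A.~Bizjak, R.~Clouston, H.~B. Grathwohl, B.~Spitters and
A.~Vezzosi.
Guarded cubical type theory: Path equality for guarded recursion.
In \emph{CSL 2016}, LIPIcs 62, 23:1--23:17. arXiv:1606.05223.

\bibitem[Cohen et~al.(2018)]{CCHM}
C.~Cohen, T.~Coquand, S.~Huber and A.~M{\"o}rtberg.
Cubical type theory: A constructive interpretation of the univalence
axiom.
In \emph{TYPES 2015}, LIPIcs 69, 5:1--5:34, 2018.

\bibitem[Gylterud et~al.(2026)]{GSV26}
H.~R. Gylterud, E.~Stenholm and N.~Veltri.
Terminal coalgebras and non-wellfounded sets in homotopy type theory.
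\emph{Logical Methods in Computer Science} 22(2), 2026.
arXiv:2001.06696.

\bibitem[Hermida and Jacobs(1998)]{HJ98}
C.~Hermida and B.~Jacobs.
Structural induction and coinduction in a fibrational setting.
\emph{Information and Computation} 145(2), 107--152, 1998.

\bibitem[Kristensen et~al.(2022)]{KMV22}
M.~B. Kristensen, R.~E. M{\o}gelberg and A.~Vezzosi.
Greatest HITs: Higher inductive types in coinductive definitions via
induction under clocks.
In \emph{LICS 2022}. arXiv:2102.01969.

\bibitem[M{\o}gelberg and Veltri(2019)]{MV19}
R.~E. M{\o}gelberg and N.~Veltri.
Bisimulation as path type for guarded recursive types.
\emph{Proceedings of the ACM on Programming Languages} 3(POPL), 2019.
arXiv:1810.13261.

\bibitem[Nakano(2000)]{Nakano}
H.~Nakano.
A modality for recursion.
In \emph{LICS 2000}, 255--266.

\bibitem[Rijke(2022)]{Rijke}
E.~Rijke.
\emph{Introduction to Homotopy Type Theory}.
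arXiv:2212.11082, 2022.

\bibitem[Rutten(2000)]{Rutten}
J.~J. M.~M. Rutten.
Universal coalgebra: a theory of systems.
\emph{Theoretical Computer Science} 249(1), 3--80, 2000.

\bibitem[Schipp von Branitz and Buchholtz(2021)]{SvBB21}
J.~Schipp von Branitz and U.~Buchholtz.
Using displayed univalent graphs to formalize higher groups in univalent
foundations.
Preprint, 2021.

\bibitem[Sterling(2024)]{Sterling}
J.~Sterling.
Reflexive graph lenses in univalent foundations.
arXiv:2404.07854, 2024.

\bibitem[Univalent Foundations Program(2013)]{hott}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
Institute for Advanced Study, 2013.

\bibitem[Veltri and Vezzosi(2020)]{VV20}
N.~Veltri and A.~Vezzosi.
Formalizing $\pi$-calculus in Guarded Cubical Agda.
In \emph{CPP 2020}.

\end{thebibliography}

\end{document}
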